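\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{co}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{exms}[thm]{Examples}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\wt}{wt}
\newcommand{\ptn}{\mathbin{\widehat{\otimes}}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cK}{\mathscr{K}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Taylor's calculus for Lie algebras of operators]
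{Taylor's functional calculus for nilpotent and solvable Lie algebras of operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which representations $\pi$ of a finite-dimensional complex
nilpotent Lie algebra by bounded operators admit a holomorphic functional
calculus on the neighbourhoods of the Taylor spectrum, the functions being
sections of a sheaf of Fr\'echet--Arens--Michael algebras. Such a calculus
exists if and only if $\|\pi(z)^n\|^{1/n}=o(n^{1-w})$ for every $w\ge2$ and
every $z$ in the $w$th term of the lower central series. Each non-abelian
nilpotent Lie algebra has a Hilbert space representation for which this
condition fails. We also construct sheaves of non-commutative holomorphic and
smooth functions for all solvable and all triangular Lie algebras, respectively,
and obtain a calculus for the representations of a solvable Lie algebra in which
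the derived subalgebra acts by nilpotent operators.
\end{abstract}

\maketitle

A commuting tuple of bounded operators can be substituted into every function
holomorphic near its joint spectrum. Having proved this in \cite{Ta70a,Ta70b},
Taylor \cite{Ta72} proposed to look for the same theorem with polynomials
replaced by a non-commutative algebra, for example, the universal enveloping
algebra $U(\fg)$ of a Lie algebra. For nilpotent and solvable $\fg$ the spectrum
has long been understood; see \cite{BL93,Fa93}. Much less is known about the
calculus. Dosi \cite{Do10a,Do10b} constructed a sheaf of `formally radical
functions' for a nilpotent $\fg$ and proved Taylor's theorem for those
representations in which $[\fg,\fg]$ acts by nilpotent operators. His functions
are formal power series along $[\fg,\fg]$, so this hypothesis cannot be dropped
for his sheaf. In a general representation commutators are only quasinilpotent.
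As far as we know, it has remained open whether some other sheaf serves such
representations.

Theorem~\ref{main} answers this question for all nilpotent Lie algebras. Let $z$
belong to the $w$th term of the lower central series, $w\ge2$. In every
representation $\pi$ by bounded operators, $\|\pi(z)^n\|^{1/n}=O(n^{1-w})$. We
show that a calculus based on a sheaf exists precisely when $O$ can be replaced
by~$o$. For these representations we also obtain an analogue of the Shilov
idempotent theorem. On the other hand, unless $\fg$ is abelian, some of its
representations are served by no sheaf at all. In particular, the Arens--Michael
envelope of $U(\fg)$, which plays the role of the algebra of entire functions,
cannot be glued from local pieces.

Our plan is taken from Aristov's paper \cite{Ar24} on $C^\infty$-functions of
free variables. There a growth condition on exponentials singles out a class of
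Banach algebras, and the envelope with respect to this class is written in
ordered symbols. To extend the multiplication to the symbols, he maps them into
a product of algebras of triangular matrices and recovers a symbol from the
matrix entries. We do the same with a different growth condition and with
infinite triangular matrices acting on weighted $\ell_1$-spaces. These matrices
are used three times: they give the multiplication, they give the exactness of a
Koszul complex outside the spectrum, and they provide the counterexamples.

With finite matrices the method applies to solvable Lie algebras, where the
Euclidean topology has to be abandoned. Aristov \cite{Ar22b} constructed sheaves
of smooth and holomorphic functions for the non-abelian two-dimensional Lie
algebra and raised the question of their existence for arbitrary triangular Lie
algebras. Theorem~\ref{solsh} gives a positive answer, and Theorem~\ref{solcalc}
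gives the corresponding holomorphic calculus. The latter covers all Banach space
representations of Borel subalgebras. For a general solvable algebra, however,
we obtain it only under Dosi's hypothesis.

Several other ingredients are borrowed. The estimate $O(n^{1-w})$ and weighted
$\ell_1$-norms on $U(\fg)$ appear in the description of non-commutative entire
functions; see \cite{Go79,Ar20}. The factorial weights are of the kind used for
analytic symbols in \cite{BK67}, and our degree $d$ corresponds to Kapranov's
commutator filtration \cite{Ka98}. The passage from local exactness to a
calculus is the method of Taylor and Putinar (see \cite{Ta72,EP96}), which Dosi
also follows.

The main theorem is stated in \S\,\ref{s:min}, where we prove the necessity of
the growth condition. The sheaves are constructed in \S\,\ref{s:sh} and the
calculus in \S\,\ref{s:calc}. Solvable algebras are treated in \S\,\ref{s:sol}.

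\tableofcontents

\section{Structure sheaves and modules of minimal type}
\label{s:min}

\subsection*{Definitions and the main result}
Lie algebras are finite-dimensional and, until \S\,\ref{s:sol}, complex.
Associative algebras and their homomorphisms are unital. A
\emph{Fr\'echet--Arens--Michael algebra} is a complete algebra whose topology is
given by a sequence of submultiplicative seminorms. A \emph{Banach $\fg$-module}
is a Banach space $X$ with a homomorphism $\pi\colon U(\fg)\to\cB(X)$ to the
algebra of bounded operators. We write $\Delta=(\fg/[\fg,\fg])^*$ for the space
of characters and $\CC_\lambda$ for the one-dimensional module given by
$\lambda\in\Delta$.

For a right Fr\'echet $\fg$-module $M$, the \emph{Koszul complex} $K(M,X)$ has
the terms $M\ptn X\otimes\Lambda^p\fg$. Its differential takes
$a\otimes\xi\otimes y_1\wedge\dots\wedge y_p$ to
\begin{multline*}
\sum_i(-1)^{i-1}\bigl(ay_i\otimes\xi-a\otimes\pi(y_i)\xi\bigr)\otimes
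 y_1\wedge\dots\widehat{y_i}\dots\wedge y_p\\
+\sum_{i<j}(-1)^{i+j}a\otimes\xi\otimes[y_i,y_j]\wedge
 y_1\wedge\dots\widehat{y_i}\dots\widehat{y_j}\dots\wedge y_p .
\end{multline*}
The \emph{Taylor spectrum} $\sigma(X)$ consists of those $\lambda\in\Delta$ for
which $K(\CC_\lambda,X)$ is not exact.

Since we are going to prove a non-existence result, we require very little of a
sheaf of `functions in elements of $\fg$'.

\begin{df}\label{strsh}
A \emph{structure sheaf} for $\fg$ is a sheaf $\cA$ of
Fr\'echet--Arens--Michael algebras on $\Delta$, with continuous restriction
maps, together with a homomorphism $U(\fg)\to\cA(\Delta)$ such that for every
open $V\subset\Delta$ and $y\in\fg$ the spectrum of $y$ in $\cA(V)$ is contained
in $\{\lambda(y):\lambda\in V\}$.
\end{df}

Suppose now that $\fg$ is nilpotent. Put $\fg_1=\fg$ and
$\fg_{w+1}=[\fg,\fg_w]$. Fix a basis $e_1,\dots,e_m$ and integers
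$1=w_1\le\dots\le w_m$ such that $\fg_w$ is spanned by the $e_j$ with
$w_j\ge w$. Let $k$ be the number of $j$ with $w_j=1$. The coordinates
$\lambda(e_1),\dots,\lambda(e_k)$ identify $\Delta$ with $\CC^k$. The open
polydisc with centre $\lambda$ and radius $\eps$ is denoted by
$P(\lambda,\eps)$.

\begin{df}
A Banach $\fg$-module is of \emph{minimal type} if
\[
\lim_{n\to\infty}n^{w-1}\|\pi(z)^n\|^{1/n}=0
\qquad\text{for all $w\ge2$ and $z\in\fg_w$.}
\]
\end{df}

\begin{thm}\label{main}
Let $\fg$ be a nilpotent Lie algebra and $X$ a Banach $\fg$-module. The
following conditions are equivalent.

\emph{(1)}~$X$ is of minimal type.

\emph{(2)}~There are a structure sheaf $\cA$ and continuous homomorphisms
$\pi_V\colon\cA(V)\to\cB(X)$, defined for all open $V\supset\sigma(X)$, that
extend $\pi$ and are compatible with restrictions.

\emph{(3)}~There is a structure sheaf $\cA$ such that $\pi$ extends to a
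continuous homomorphism $\cA(\Delta)\to\cB(X)$.

In \emph{(2)} one can take $\cA(V)=\cO(V)\ptn\mathfrak{A}$, where $\mathfrak{A}$
is a space of power series in $e_{k+1},\dots,e_m$.
\end{thm}

The implication (2)$\Rightarrow$(3) is trivial. We prove (3)$\Rightarrow$(1) in
this section and (1)$\Rightarrow$(2) in \S\,\ref{s:calc}.

\subsection*{Growth of commutators}
The following lemma bounds the powers of a commutator by the size of the spectra
of the generators.

\begin{lm}\label{growth}
For every $w\ge1$ and $z\in\fg_w$ there is $c_z>0$ with the following property.
Let $\rho$ be a homomorphism from $U(\fg)$ to a Banach algebra and
$\lambda\in\Delta$. If the spectral radii of $\rho(e_i)-\lambda(e_i)$, $i\le k$,
are less than $\eps$, then there is $C$ such that
\[
\|(\rho(z)-\lambda(z))^n\|\le C\,(c_z\eps)^{wn}\frac{n!}{(wn)!}
\qquad(n\in\Z_+).
\]
\end{lm}
\begin{proof}
Let $G$ be the simply connected group with Lie algebra $\fg$. For $r\ge1$ say
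that $g\in G$ has size $O(r)$ if the $j$th coordinate of $\log g$ is
$O(r^{w_j})$ for all~$j$. By the Baker--Campbell--Hausdorff formula, inverses
and products of boundedly many elements of size $O(r)$ have size $O(r)$.

Suppose that $g\in\exp\fg_l$ has size $O(r)$. Modulo $\fg_{l+1}$, write $\log g$
as a combination of the brackets $[e_{i_1},[\dots,e_{i_l}]]$,
$i_1,\dots,i_l\le k$, with coefficients $a=O(r^l)$. The iterated group
commutator of $\exp(a^{1/l}e_{i_1}),\dots,\exp(a^{1/l}e_{i_l})$ equals
$\exp(a[e_{i_1},[\dots,e_{i_l}]])$ modulo $\exp\fg_{l+1}$. Dividing $g$ by these
commutators, we get an element of $\exp\fg_{l+1}$ of size $O(r)$. By induction,
there are $N$ and $c$, depending only on $z$, such that $\exp(tz)$ is a product
of $N$ elements $\exp(se_i)$ with $i\le k$ and $|s|\le c\max(1,|t|^{1/w})$.

Replacing $\rho$ by $\rho-\lambda$ on $\fg$, we can assume that $\lambda=0$.
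Then $\|\exp(s\rho(e_i))\|\le C'e^{\eps|s|}$. Since $\rho$ integrates to $G$, it
follows that
\[
\|\exp(t\rho(z))\|\le C\exp(Nc\,\eps|t|^{1/w})\qquad(t\in\CC).
\]
The Cauchy inequality on the circle $|t|^{1/w}=wn/(Nc\eps)$ gives the assertion
with $c_z=3Nc$.
\end{proof}

\begin{proof}[Proof of \emph{(3)$\Rightarrow$(1)} in Theorem~\ref{main}]
Fix $\eps>0$ and cover $\Delta$ by a sequence of polydiscs $P_\nu$ of
radius~$\eps$. By the sheaf axioms, $\cA(\Delta)\to\prod_\nu\cA(P_\nu)$ is
injective and has closed range. By the open mapping theorem, it is a topological
embedding. Hence
\[
\|\pi(a)\|\le C\max_{\nu\le N}p_\nu(a)\qquad(a\in U(\fg))
\]
for some $C$, $N$ and continuous submultiplicative seminorms $p_\nu$ on
$\cA(P_\nu)$. By Definition~\ref{strsh}, Lemma~\ref{growth} applies to the
completion of $\cA(P_\nu)$ with respect to $p_\nu$, with $\lambda$ the centre of
$P_\nu$. If $z\in\fg_w$ and $w\ge2$, then $\lambda(z)=0$. Since
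$(wn)!\ge n!^w$ and $n!\ge(n/3)^n$, we obtain
\[
\limsup_{n\to\infty}n^{w-1}\|\pi(z)^n\|^{1/n}\le 3^{w-1}(c_z\eps)^w .
\]
It remains to let $\eps\to0$.
\end{proof}

\section{Sheaves associated with a nilpotent Lie algebra}
\label{s:sh}

In this section $\fg$ is nilpotent. The letter $c$ denotes constants, not less
than~$1$, that depend only on $\fg$ and its basis.

\subsection*{Ordered symbols}
For $\alpha\in\Z_+^m$ put
\[
|\alpha|=\sum_j\alpha_j,\qquad w(\alpha)=\sum_jw_j\alpha_j,\qquad
d(\alpha)=w(\alpha)-|\alpha|.
\]
We also write $\alpha=(\alpha',\beta)$, where $\alpha'$ consists of the first
$k$ entries, and $e^\beta=e_{k+1}^{\beta_{k+1}}\cdots e_m^{\beta_m}$. Then
$d(\alpha)=d(\beta)$ and $|\beta|\le d(\beta)\le w(\beta)\le2d(\beta)$.

Fix a sequence $\theta=(\theta_n)_{n\ge1}$ such that
\begin{equation}\label{theta}
1=\theta_1\ge\theta_2\ge\cdots,\qquad\theta_n\to0,\qquad
n\theta_n\le(n+1)\theta_{n+1}.
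\end{equation}
Put $v(n)=\theta_1\cdots\theta_n/n!$ and $v(0)=1$. The two monotonicity
conditions say that $v(n)$ is submultiplicative and $n!^2v(n)$ is
supermultiplicative. Therefore
\begin{equation}\label{vmult}
v(n+l)\le v(n)v(l)\le4^{n+l}v(n+l).
\end{equation}

For an open $V\subset\Delta$ let $\cA_\theta(V)$ be the space of series
$f=\sum_\beta f_\beta e^\beta$, $f_\beta\in\cO(V)$, such that
\[
p_{K,R}(f)=\sum_\beta\sup_K|f_\beta|\;R^{d(\beta)}v(d(\beta))<\infty
\]
for all compact $K\subset V$ and $R\ge1$. This is a sheaf of Fr\'echet spaces,
and $\cA_\theta(V)=\cO(V)\ptn\mathfrak{A}$, where $\mathfrak{A}$ is the space of
such series with constant coefficients. We map $U(\fg)$ to $\cA_\theta(V)$ by
sending $e_1^{\alpha_1}\cdots e_k^{\alpha_k}e^\beta$ to
$\lambda^{\alpha'}e^\beta$. When $V$ is a polydisc or $V=\Delta$, the image is
dense.

\begin{thm}\label{nilsh}
The multiplication of $U(\fg)$ extends to $\cA_\theta$ and makes it a structure
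sheaf.
\end{thm}

\subsection*{Triangular representations}
Fix $\lambda\in\Delta$ and put $x_j=e_j-\lambda(e_j)$. These elements satisfy
the same commutation relations as the $e_j$, and the elements
$b_\alpha=x_1^{\alpha_1}\cdots x_m^{\alpha_m}/\alpha!$ form a basis of $U(\fg)$.
For $\eps>0$ and $1\le R\le\infty$ put
\[
\Bigl\|\sum_\alpha a_\alpha b_\alpha\Bigr\|_{\lambda,\eps,R}
=\sum_\alpha|a_\alpha|\frac{\eps^{w(\alpha)}}{w(\alpha)!}\,\eta_R(d(\alpha)),
\quad\text{where}\quad
\eta_R(n)=\prod_{i=1}^n\min(1,R\theta_i).
\]
The function $\eta_R$ is non-increasing and submultiplicative, and
$\eta_\infty=1$. The completion of $U(\fg)$ in this norm is a weighted
$\ell_1$-space, which we denote by $M_{\lambda,\eps,R}$.

\begin{lm}\label{compare}
For all $\eps>0$ and finite $R$ there are finite $C$ and $R'$ such that
\[
p_{\overline P(\lambda,\eps/c),R}(f)\le C\|f\|_{\lambda,\eps,R'},\qquad
\|f\|_{\lambda,\eps,R}\le Cp_{\overline P(\lambda,c\eps),R'}(f)
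\qquad(f\in U(\fg)).
\]
\end{lm}
\begin{proof}
Let $\alpha=(\alpha',\beta)$ and $d=d(\beta)$. The multinomial coefficient
$w(\alpha)!/(\alpha!\,d!)$ lies between $1$ and $(m+1)^{w(\alpha)}$, and
$w(\alpha)=|\alpha'|+w(\beta)$ with $w(\beta)\le2d$. Since $\theta_i\to0$, the
ratio of $\eta_R(d)$ to $R^d\theta_1\cdots\theta_d$ lies between a positive
constant and~$1$. So there is $a=a(\eps)>0$ such that
\[
C^{-1}\Bigl(\frac{\eps}{m+1}\Bigr)^{|\alpha'|}(aR)^dv(d)
\le\|\alpha!\,b_\alpha\|_{\lambda,\eps,R}
\le\eps^{|\alpha'|}(R/a)^dv(d).
\]
The coefficients of $f$ in the basis $\alpha!\,b_\alpha$ are the Taylor
coefficients of the functions $f_\beta$ at~$\lambda$. The assertion, with
$c=m+1$, now follows from the Cauchy inequalities.
\end{proof}

Putting a product of the $x_j$ in order neither decreases its weight nor
increases its length. Thus $b_\alpha b_\gamma$ is a combination of elements
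$b_\kappa$ with
\begin{equation}\label{triang}
w(\kappa)\ge w(\alpha)+w(\gamma),\qquad d(\kappa)\ge d(\alpha)+d(\gamma).
\end{equation}
In particular, right multiplications are given by triangular matrices.

\begin{lm}\label{mult}
Let $\eps\le1$, $1\le R\le\infty$ and $f,g\in U(\fg)$. Then

\emph{(A)}~$\|fx_i\|_{\lambda,\eps,R}\le c\eps\|f\|_{\lambda,\eps,R}$ for
$i=1,\dots,m$;

\emph{(B)}~$\|fg\|_{\lambda,\eps,R}\le
C\|f\|_{\lambda,\eps,R}\|g\|_{\lambda,c\eps,R}$, where $C$ does not depend on
$f$ and~$g$.
\end{lm}
\begin{proof}
(A)~Consider the formal series
$E(t)=\exp(t_1x_1)\cdots\exp(t_mx_m)=\sum_\alpha t^\alpha b_\alpha$. We have
$\partial_jE=E\cdot(x_j+\sum_{l>j}q_{jl}(t)x_l)$ with polynomials $q_{jl}$.
Inverting this unitriangular system, we get $Ex_i=\sum_jp_{ij}(t)\partial_jE$
with polynomials $p_{ij}$. A term $t^\gamma\partial_j$ contributes
$\kappa_jb_\kappa$ to the coefficient of $t^\alpha$, where $\kappa$ is obtained
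from $\alpha-\gamma$ by adding $1$ to the $j$th entry. Hence
\begin{equation}\label{band}
b_\alpha x_i=\sum_\kappa a_{\alpha\kappa}b_\kappa,\qquad
|a_{\alpha\kappa}|\le c\,w(\kappa),
\end{equation}
where $\kappa-\alpha$ runs over a fixed finite set. By \eqref{triang}, only
those $\kappa$ occur for which $w(\kappa)\ge w(\alpha)+1$ and
$d(\kappa)\ge d(\alpha)$. For them,
$w(\kappa)\|b_\kappa\|_{\lambda,\eps,R}\le\eps\|b_\alpha\|_{\lambda,\eps,R}$,
and (A) follows.

(B)~By (A), right multiplication is a homomorphism from $U(\fg)$ to the opposite
of $\cB(M_{\lambda,\eps,\infty})$, and the images of the $x_i$ have norm at most
$c\eps$. Applying Lemma~\ref{growth} to $e_1,\dots,e_m$ and increasing $c$, we
obtain
\[
\|b_\alpha b_\gamma\|_{\lambda,\eps,\infty}
\le C\|b_\alpha\|_{\lambda,\eps,\infty}
 \prod_j\frac{(c\eps)^{w_j\gamma_j}}{(w_j\gamma_j)!}
\le C\|b_\alpha\|_{\lambda,\eps,\infty}\|b_\gamma\|_{\lambda,mc\eps,\infty}.
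\]
By \eqref{triang} and the properties of $\eta_R$,
\[
\|b_\alpha b_\gamma\|_{\lambda,\eps,R}\le
\eta_R(d(\alpha))\,\eta_R(d(\gamma))\,
\|b_\alpha b_\gamma\|_{\lambda,\eps,\infty}.
\]
This proves (B) for basis elements, and hence for all $f$ and~$g$.
\end{proof}

\subsection*{Extension of multiplication}

\begin{proof}[Proof of Theorem~\ref{nilsh}]
Let $P$ be a polydisc. A compact subset of $P$ can be covered by finitely many
polydiscs $P(\lambda,\eps/c)$ centred in it, with $\eps$ as small as we wish.
So Lemmas~\ref{compare} and~\ref{mult}(B) show that the multiplication of
$U(\fg)$ is jointly continuous in the topology of $\cA_\theta(P)$. It therefore
extends to $\cA_\theta(P)$. By density, restrictions to smaller polydiscs are
homomorphisms. Since polydiscs form a base of the topology, the products glue to
a continuous associative multiplication on every $\cA_\theta(V)$.

Let $\lambda\in V$, let $R$ be finite and let $\eps$ be sufficiently small. By
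the same lemmas, every $f\in\cA_\theta(V)$ acts on $M_{\lambda,\eps,R}$ from the
right by a bounded operator $r(f)$. The Taylor expansion of $f$ at $\lambda$ is
the image of the unit vector $1$, so that
\[
\|f\|_{\lambda,\eps,R}\le\|r(f)\|\le C\|f\|_{\lambda,c\eps,R}.
\]
Thus the submultiplicative seminorms $\|r(\cdot)\|$ determine the topology of
$\cA_\theta(V)$.

Finally, let $y\in\fg$ and suppose that $\mu\ne\lambda(y)$ for all
$\lambda\in V$. By Lemma~\ref{mult}(A),
$\|(y-\lambda(y))^n\|_{\lambda,\eps,R}\le(C\eps)^n$, where $C$ depends only
on~$y$. If $C\eps<|\mu-\lambda(y)|$, then the Neumann series gives an inverse of
$\mu-y$ in $\cA_\theta(P(\lambda,\eps/c))$. Inverses are unique, so the local
inverses glue to an inverse in $\cA_\theta(V)$.
\end{proof}

\begin{co}\label{nogo}
Every non-abelian nilpotent Lie algebra has a representation by bounded
operators on a Hilbert space that is not of minimal type. Such a
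representation does not extend to the global sections of any structure sheaf.
\end{co}
\begin{proof}
Take $\lambda=0$ and declare the vectors $w(\alpha)!\,b_\alpha$ to be
orthonormal. By \eqref{band}, the matrix of $f\mapsto fe_i$ in this basis has
bounded entries, and each row and each column has boundedly many non-zero
entries. So $\pi(y)f=-fy$ defines a representation by bounded operators. Put
$w=w_m\ge2$. Then $\|\pi(e_m)^n1\|=n!/(wn)!\ge(wn)^{(1-w)n}$, so the module is
not of minimal type. The second assertion is the implication
(3)$\Rightarrow$(1).
\end{proof}

Every representation by bounded operators extends to the Arens--Michael envelope
of $U(\fg)$. Hence, for a non-abelian nilpotent $\fg$, this envelope is not the
algebra of global sections of a structure sheaf.

\section{Functional calculus}
\label{s:calc}

\subsection*{Three lemmas on complexes}
In these lemmas $\fg$ is an arbitrary Lie algebra with basis $e_1,\dots,e_m$,
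$X$ is a Banach $\fg$-module and $T_j=\pi(e_j)$. We shall use them again in
\S\,\ref{s:sol}.

\begin{lm}\label{perturb}
For every $\lambda\notin\sigma(X)$ there is $\delta>0$ such that $K(M,X)$ is
exact whenever $M$ is a right Banach $\fg$-module that is isometric to an
$\ell_1$-space and on which all $e_j-\lambda(e_j)$ act with norm at
most~$\delta$. In particular, $\sigma(X)$ is closed.
\end{lm}
\begin{proof}
Let $D_0$ be the differential of $K(\CC_\lambda,X)$. By the open mapping
theorem, there is $A$ such that every $D_0$-cycle $y$ has the form $D_0u$ with
$\|u\|\le A\|y\|$. The terms of $K(M,X)$ are $\ell_1$-sums of those of
$K(\CC_\lambda,X)$, so the same holds for $D_0$ acting on them coordinatewise.
The differential of $K(M,X)$ is $D=D_0+D_1$, where $\|D_1\|=O(\delta)$. Choose
$\delta$ so that $A\|D_1\|\le1/5$.

Suppose that $Dy=0$. Then $D_0y=-D_1y$ is a $D_0$-cycle, and so $D_0y=D_0y'$
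with $\|y'\|\le\|y\|/5$. Next, $y-y'=D_0u$ with $\|u\|\le\frac65A\|y\|$. The
$D$-cycle $y-Du=y'-D_1u$ has norm at most $\|y\|/2$. Iterating, we see that $y$
is a $D$-boundary. For the last assertion take $M=\CC_\mu$ with $\mu$ close
to~$\lambda$.
\end{proof}

\begin{lm}\label{resol}
Suppose that the span $\fg^j$ of $e_{j+1},\dots,e_m$ is an ideal in $\fg^{j-1}$
for every~$j$. Let $A_j$ be Fr\'echet algebras that are completions of
$\CC[e_j]$, and suppose that the multiplication of $U(\fg)$, written in ordered
monomials, extends continuously to $A=A_1\ptn\cdots\ptn A_m$. Suppose also that
the formulas
\begin{equation}\label{twomaps}
e_j^n\otimes\xi\mapsto T_j^n\xi
\qquad\text{and}\qquad
e_j^n\otimes\xi\mapsto\sum_{i<n}e_j^{n-1-i}\otimes T_j^i\xi
\end{equation}
define continuous maps from $A_j\ptn X$ to $X$ and to $A_j\ptn X$. Then the
homology of $K(A,X)$ vanishes in positive degrees, and $\xi\mapsto1\otimes\xi$
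induces an isomorphism of left $\fg$-modules $X\to H_0K(A,X)$.
\end{lm}
\begin{proof}
Put $Y_j=A_1\ptn\cdots\ptn A_j\ptn X$, and let $D_j$ be the operator
$e_j\otimes1-1\otimes T_j$ on the last two factors. The first map in
\eqref{twomaps} gives a complex
\[
0\longrightarrow Y_j\xrightarrow{\;D_j\;}Y_j\longrightarrow Y_{j-1}
\longrightarrow0 .
\]
It is exact, being split by the second map and by $\xi\mapsto1\otimes\xi$. Let
$\varphi_j\colon Y_m\to Y_j$ be the composition of the quotient maps. If $a$ is
an ordered monomial in $e_1,\dots,e_j$ and $b\in U(\fg^j)$, then
$\varphi_j(ab\otimes\xi)=a\otimes\pi(b)\xi$. Since $abe_j=ae_jb+a[b,e_j]$ and
$[b,e_j]\in U(\fg^j)$, we have
\begin{equation}\label{intertw}
\varphi_j(abe_j\otimes\xi-ab\otimes T_j\xi)=D_j\varphi_j(ab\otimes\xi).
\end{equation}

Let $K^j$ be the subcomplex of $K(A,X)$ with the terms
$A\ptn X\otimes\Lambda^p\fg^j$. We claim that $\varphi_j\colon K^j\to Y_j$ is a
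quasi-isomorphism, where $Y_j$ is placed in degree~$0$. This is trivial for
$j=m$. The complex $K^{j-1}$ is the cone of the action of $e_j$ on $K^j$. By
\eqref{intertw} and continuity, $\varphi_j$ maps it to the cone of $D_j$. So the
claim for $j$ implies the claim for $j-1$. For $j=0$ we get the required
bijection. It is a module map because $y\otimes\xi-1\otimes\pi(y)\xi$ is a
boundary for $y\in\fg$.
\end{proof}

\begin{lm}\label{transfer}
Let $U(\fg)\to A$ be a homomorphism to a Fr\'echet algebra and $C^\bullet$ a
complex of left Fr\'echet $A$-modules. Suppose that a continuous linear map
$\iota$ from $X$ to the space $Z$ of $0$-cocycles induces an isomorphism of
$\fg$-modules $X\to H^0(C^\bullet)$. Then the action of $A$ on $H^0(C^\bullet)$
defines a continuous homomorphism $A\to\cB(X)$ extending~$\pi$.
\end{lm}
\begin{proof}
The map $X\oplus C^{-1}\to Z$ given by $\iota$ and the differential is a
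continuous surjection of Fr\'echet spaces, and hence is open. Its composition
with $Z\to H^0(C^\bullet)\cong X$ is the first projection. Therefore $Z\to X$ is
continuous. Thus the class of $f\cdot\iota(\xi)$, regarded as an element of $X$,
is jointly continuous in $f\in A$ and $\xi\in X$.
\end{proof}

\subsection*{Construction of the calculus}
Let $\fg$ be nilpotent again. We say that $X$ is of \emph{class $\theta$} if
there is $C$ such that
\begin{equation}\label{class}
\|T_j^n\|\le C^n\,v((w_j-1)n)\qquad(j=1,\dots,m,\ n\in\Z_+).
\end{equation}
For $j\le k$ this condition is automatic.

\begin{proof}[Proof of \emph{(1)$\Rightarrow$(2)} in Theorem~\ref{main}]
We first choose $\theta$. For $d\ge1$ let $\delta_d$ be the maximum of
$(d!\,\|T_j^n\|)^{1/d}$ over all $j,n$ with $(w_j-1)n=d$, or $0$ if there are no
such $j,n$. Since $X$ is of minimal type, $\delta_d\to0$. Put
\[
\theta'_n=\frac1n\sum_{i=1}^n\sup_{l\ge i}\Bigl(\delta_l+\frac1l\Bigr),
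\qquad\theta_n=\theta'_n/\theta'_1 .
\]
Then \eqref{theta} holds and
$\theta_1\cdots\theta_d\ge(\delta_d/\theta'_1)^d$. So $X$ is of class~$\theta$.
The rest of the proof uses only this fact. We write $\cA$ for $\cA_\theta$.

Consider the complex of sheaves $\cK\colon V\mapsto K(\cA(V),X)$, placed in
degrees $-m,\dots,0$. Its terms are sheaves of holomorphic functions with values
in Fr\'echet spaces. They have no higher cohomology on convex open sets, by the
Dolbeault lemma and the fact that an exact sequence of nuclear Fr\'echet spaces
stays exact when tensored with a Fr\'echet space.

\emph{Step 1: global sections.} By \eqref{vmult},
$\cA(\Delta)=A_1\ptn\cdots\ptn A_m$, where $A_j$ consists of the series
$\sum a_ne_j^n$ with $\sum|a_n|R^nv_n<\infty$ for all $R$, and
$v_n=v((w_j-1)n)$. It follows from \eqref{vmult} and \eqref{class} that
$v_{n-1-i}\|T_j^i\|\le C^nv_n$ for $i<n$, with a larger~$C$. So both maps in
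\eqref{twomaps} are continuous. By Lemma~\ref{resol}, the hypercohomology
$\mathbb{H}^\bullet(\Delta,\cK)$ is $X$, placed in degree~$0$.

\emph{Step 2: the stalk of $\cK$ at $\lambda\notin\sigma(X)$ is exact.} Let $y$
be a cycle defined near~$\lambda$. By Lemma~\ref{compare}, for all small $\eps$
it determines a cycle in each of the complexes $K_R=K(M_{\lambda,\eps,R},X)$,
$R\in\mathbb{N}$. The bound in Lemma~\ref{mult}(A) does not depend on~$R$. So,
by Lemma~\ref{perturb}, we can fix $\eps$ for which all the $K_R$ are exact.

The maps $K_{R+1}\to K_R$ have dense range. Since cycles are boundaries, the
induced maps between the spaces of cycles also have dense range. Thus the sets
of solutions of $Du=y$ in $K_R$ form a projective sequence of non-empty complete
metric spaces with dense linking maps. By the abstract Mittag-Leffler theorem,
its limit is non-empty. By Lemma~\ref{compare}, an element of the limit is a
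solution of $Du=y$ over $P(\lambda,\eps/c)$.

\emph{Step 3: the action.} Let $V\supset\sigma(X)$ be open. By Step~2, the
cohomology sheaves $\mathscr{H}^q$ of $\cK$ are supported in the closed set
$\sigma(X)$. Hence the restrictions
$H^p(\Delta,\mathscr{H}^q)\to H^p(V,\mathscr{H}^q)$ are bijective. Comparing the
hypercohomology spectral sequences, we obtain
\[
X\cong\mathbb{H}^\bullet(\Delta,\cK)\cong\mathbb{H}^\bullet(V,\cK).
\]
Write $V$ as a countable union of polydiscs. Their finite intersections are
convex, so $\mathbb{H}^\bullet(V,\cK)$ is the cohomology of the total \v{C}ech
complex $C^\bullet(V)$ of $\cK$ for this cover. Left multiplication by $\cA(V)$
commutes with both the \v{C}ech and the Koszul differentials. Thus
$C^\bullet(V)$ is a complex of Fr\'echet $\cA(V)$-modules.
Lemma~\ref{transfer}, with $\iota(\xi)=1\otimes\xi$, gives the homomorphism
$\pi_V$. Restriction in hypercohomology respects left multiplication, so the
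homomorphisms $\pi_V$ are compatible.
\end{proof}

Conversely, \eqref{class} is clearly necessary for $\pi$ to extend to
$\cA_\theta(\Delta)$. So $\cA_\theta(\Delta)$ can be regarded as the envelope of
$U(\fg)$ with respect to the representations of class~$\theta$.

\begin{co}\label{shilov}
Let $X$ be a module of minimal type whose Taylor spectrum is the union of
disjoint closed sets $F_1$ and $F_2$. Then $X=X_1\oplus X_2$, where $X_1$ and
$X_2$ are closed submodules with $\sigma(X_i)=F_i$.
\end{co}
\begin{proof}
Take disjoint open sets $V_i\supset F_i$. The central idempotents $(1,0)$ and
$(0,1)$ of $\cA(V_1\cup V_2)=\cA(V_1)\times\cA(V_2)$ give a decomposition
$X=X_1\oplus X_2$, and the cohomology of $C^\bullet(V_i)$ is $X_i$, placed in
degree~$0$. Since $\sigma(X)=\sigma(X_1)\cup\sigma(X_2)$, it suffices to show
that $\sigma(X_i)\subset V_i$.

Let $\mu\notin V_i$. Each term of $C^\bullet(V_i)$ is a product of modules $N$
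over algebras $\cA(P)$, where $P\subset V_i$ is a polydisc. By
Theorem~\ref{nilsh}, some $e_j-\mu(e_j)$ is invertible on~$N$. Since $\ad e_j$
is nilpotent, the action of $e_j$ on $K(\CC_\mu,N)$ is invertible. This action
is homotopic to zero, and so $K(\CC_\mu,N)$ is exact. The double complex
$K(\CC_\mu,C^\bullet(V_i))$ now shows that $K(\CC_\mu,X_i)$ is exact.
\end{proof}

\begin{exms}
(A)~Let $R$ be finite and let $\fg$ act on $M_{0,1,R}$ by $\pi(y)f=-fy$. By
Lemma~\ref{mult}(B), this module is of class $\theta$. Hence it has a calculus
and is of minimal type. No non-zero element of $\fg$ acts on it by a nilpotent
operator.

(B)~Let $\fg$ be the Heisenberg algebra, $[e_1,e_2]=e_3$, and suppose only that
$T_1$ has real spectrum. Then $\log\|e^{isT_1}\|=o(|s|)$ for real~$s$. In the
identity
\[
e^{istT_3}=e^{isT_1}e^{tT_2}e^{-isT_1}e^{-tT_2}
\]
put $s=L|\tau|^{1/2}$ and $t=\tau/(is)$, where $\tau\in\CC$. This gives
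\[
\limsup_{\tau\to\infty}|\tau|^{-1/2}\log\|e^{\tau T_3}\|\le2\|T_2\|/L
\]
for every $L>0$. By the Cauchy inequalities, the module is of minimal type,
whatever the spectrum of $T_2$ may be.
\end{exms}

\section{Solvable Lie algebras}
\label{s:sol}

In this section $\fg$ is either a complex solvable Lie algebra or a real
\emph{triangular} one, that is, solvable with all eigenvalues of all $\ad y$
real. The ground field is denoted by $\mathbb{K}$, and $\cS$ stands for $\cO$ in
the complex case and for $C^\infty$ in the real case.

Definition~\ref{strsh} is too restrictive here. Indeed, let $[y,z]=z$. If $V$ is
small, then $\ad y-1$ is invertible on every Banach completion of $\cA(V)$, and
so $z$ vanishes in every structure sheaf. We therefore use another topological
space, modelled on the one in \cite{Ar22b}.

\subsection*{The space and the sheaf}
Put $\fn=[\fg,\fg]$ and fix a Cartan subalgebra $\fh$. Then $\fg=\fh+\fn$. By
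Lie's theorem, the roots of $\fh$ (including~$0$) can be treated as elements
of~$\Delta$. Choose $e_1,\dots,e_k\in\fh$ forming a basis modulo~$\fn$. Choose
also a basis $e_{k+1},\dots,e_m$ of $\fn$ that consists of generalized root
vectors, with roots $\omega_j$, and integers $1=l_{k+1}\le\dots\le l_m$ such
that the $l$th term of the lower central series of $\fn$ is spanned by the $e_j$
with $l_j\ge l$. Put
\[
\deg\beta=\sum_{j>k}l_j\beta_j,\qquad\wt\beta=\sum_{j>k}\beta_j\omega_j,
\qquad W=\{\omega_j:l_j=1\}.
\]
Then $\wt\beta$ is a sum of $\deg\beta$ elements of~$W$.

Let $\Omega=\Delta\times\Z_+$. We call a set
$\mathbf{V}=\bigcup_qV_q\times\{q\}$ open if every $V_q$ is open in $\Delta$ and
\[
V_{q+1}\cup(V_{q+1}+W)\subset V_q\qquad(q\in\Z_+).
\]
This defines a topology on $\Omega$. Let $\cS_\fg(\mathbf{V})$ be the space of
all formal series $\sum_\beta e^\beta f_\beta$ with
$f_\beta\in\cS(V_{\deg\beta})$, endowed with the product topology. Clearly,
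$\cS_\fg$ is a sheaf of Fr\'echet spaces. The functions now stand on the right:
the monomial $e^\beta e_1^{\alpha_1}\cdots e_k^{\alpha_k}$ of $U(\fg)$
corresponds to $e^\beta\lambda^{\alpha'}$. Modulo the terms of degree at least
$q$, the two orderings are related by finitely many differentiations and
translations, so they give the same space of global sections. In the real case
this is the algebra $C^\infty_\fg$ of \cite{Ar22a}.

Recall that a real Banach algebra is of \emph{polynomial growth} if
$\|e^{isb}\|$ is polynomially bounded in $s\in\mathbb{R}$ for each of its
elements~$b$.

\begin{thm}\label{solsh}
The multiplication of $U(\fg)$ extends to $\cS_\fg$ and makes it a sheaf of
Fr\'echet--Arens--Michael algebras on~$\Omega$. In the real case every
$\cS_\fg(\mathbf{V})$ is a projective limit of Banach algebras of polynomial
growth.
\end{thm}
\begin{proof}
Put $E(s)=\exp(s_1e_1)\cdots\exp(s_ke_k)$. Since $\fh$ is nilpotent,
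$E(s)E(t)=e^{Q(s,t)}E(s+t)$, where $Q$ is a polynomial with values in~$\fn$. Let
$c\in\mathbb{N}$ bound its degree. We have the identity of formal series
\[
e^\beta E(s)\cdot e^\gamma E(t)
=e^\beta\,\bigl(\Ad E(s)\,e^\gamma\bigr)\,e^{Q(s,t)}E(s+t).
\]
Here $\Ad E(s)\,e^\gamma$ is the product of $\exp\langle s,\wt\gamma\rangle$ and
a polynomial in $s$ whose coefficients are combinations of monomials of degree
at least $\deg\gamma$. Comparing coefficients, we see that for all polynomials
$f$ and~$g$,
\begin{equation}\label{star}
e^\beta f\cdot e^\gamma g=\sum_\kappa e^\kappa\sum_{a,b}
c^{\kappa ab}_{\beta\gamma}\;(\partial^af)(\lambda+\wt\gamma)\;
(\partial^bg)(\lambda).
\end{equation}
The coefficients are constant, the inner sums are finite, and
\begin{equation}\label{degs}
\deg\kappa\ge\deg\beta+\deg\gamma,\qquad|b|\le c\,(\deg\kappa-\deg\gamma).
\end{equation}
The last inequality holds because, apart from $E(s+t)$, the variable $t$ enters
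only through $Q$, and each factor $Q$ raises the degree.

If $\lambda\in V_{\deg\kappa}$, then $\lambda\in V_{\deg\gamma}$ and
$\lambda+\wt\gamma\in V_{\deg\beta}$. Also, each $\kappa$ arises from finitely
many pairs $(\beta,\gamma)$. So \eqref{star} defines a continuous multiplication
on $\cS_\fg(\mathbf{V})$ that is compatible with restrictions. The value at a
point of a coefficient of a triple product depends on finitely many finite jets
of the factors. These jets can be interpolated by elements of $U(\fg)$, and
hence the multiplication is associative.

We now construct triangular representations. Fix $q$. For $\lambda\in V_q$ and
$g\in\cS_\fg(\mathbf{V})$, let $j_\lambda(g)$ be the family of the jets at
$\lambda$ of the functions $g_\gamma$, $\deg\gamma\le q$, the jet of $g_\gamma$
having order $c\,(q-\deg\gamma)$. These families form a finite-dimensional space
$J_q$, which does not depend on~$\lambda$. By \eqref{star} and \eqref{degs},
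\[
j_\lambda(fg)=\rho_\lambda(f)\,j_\lambda(g),
\]
where the entries of the matrix $\rho_\lambda(f)$ are fixed linear combinations
of the numbers $(\partial^af_\beta)(\lambda+\wt\gamma)$ with
$\deg\beta+\deg\gamma\le q$. Thus $\rho_\lambda$ is a representation on~$J_q$.

Translation of symbols by $\lambda$ is the automorphism $y\mapsto y+\lambda(y)$
of $U(\fg)$. Hence $\rho_\lambda(y)-\lambda(y)$, $y\in\fg$, does not depend
on~$\lambda$. On the quotients of the filtration of $J_q$ by $\deg\gamma$, the
algebra $\fn$ acts by zero, and $e_1,\dots,e_k$ act by commuting operators with
eigenvalues in~$\mathbb{K}$. So there is a basis of $J_q$ in which all
$\rho_\lambda(y)$ are upper triangular. By interpolation, so are all
$\rho_\lambda(f)$. We obtain a continuous homomorphism
\[
\cS_\fg(\mathbf{V})\to\prod_q\cS(V_q,\mathrm{T}_{\dim J_q}),
\]
where $\mathrm{T}_p$ is the algebra of upper triangular matrices of order~$p$.
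Since $\rho_\lambda(f)j_\lambda(1)=j_\lambda(f)$, the function $f_\beta$ is a
fixed linear combination of the matrix entries with $q=\deg\beta$. Therefore
this homomorphism is a topological embedding with closed range.

It follows that $\cS_\fg(\mathbf{V})$ is a Fr\'echet--Arens--Michael algebra. By
\cite[Corollary~2.8]{Ar24}, every closed subalgebra of a product of algebras
$C^\infty(M,\mathrm{T}_p)$, where the $M$ are smooth manifolds, is a projective
limit of Banach algebras of polynomial growth. This gives the last assertion.
\end{proof}

\subsection*{Holomorphic calculus}
Let $\mathbb{K}=\CC$. If $V\subset\Delta$ is open and $V+W\subset V$, then
$V\times\Z_+$ is open in $\Omega$. We denote the corresponding algebra by
$\cO_\fg(V)$. For a nilpotent $\fg$ every open $V$ has this property, and the
following result reduces to Dosi's theorem.

\begin{thm}\label{solcalc}
Let $\fg$ be a complex solvable Lie algebra and $X$ a Banach $\fg$-module on
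which $[\fg,\fg]$ acts by nilpotent operators. Let $V$ be an open set such that
$\sigma(X)\subset V$ and $V+W\subset V$. Then $\pi$ extends to a continuous
homomorphism $\cO_\fg(V)\to\cB(X)$.
\end{thm}
\begin{proof}
Let $\mathscr{E}^p(V)$ be the space of all series
$\sum_\beta e^\beta\varphi_\beta$, where the $\varphi_\beta$ are smooth
$(0,p)$-forms on~$V$. Formula \eqref{star}, with holomorphic derivatives, makes
it a Fr\'echet $\cO_\fg(V)$-bimodule; the bimodule identities follow by
interpolation of jets, as above. The operator $\bar\partial$ is a bimodule map.
So the total complex $C^\bullet(V)$ of $K(\mathscr{E}^\bullet(V),X)$ is a
complex of left Fr\'echet $\cO_\fg(V)$-modules.

By the Dolbeault lemma, $C^\bullet(\Delta)$ is quasi-isomorphic to
$K(\cO_\fg(\Delta),X)$. Lemma~\ref{resol} applies to the latter complex, with
$A_j=\cO(\CC)$ for $j\le k$ and $A_j=\CC[[e_j]]$ for $j>k$, because $T_j$ is
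nilpotent for $j>k$. Thus $\xi\mapsto1\otimes\xi$ identifies $X$ with
$H^0(C^\bullet(\Delta))$. By Lemma~\ref{transfer}, it suffices to prove that the
restriction $C^\bullet(\Delta)\to C^\bullet(V)$ is a quasi-isomorphism.

Filter both complexes by $\deg\beta$. Modulo terms of higher degree, right
multiplication by $y\in\fg$ is multiplication by the function
$\lambda\mapsto\lambda(y)$. So each quotient of the filtration is a finite sum
of copies of the total Dolbeault complex of $\mathscr{L}$, where $\mathscr{L}$
is the complex of sheaves of holomorphic sections of the family
$K(\CC_\lambda,X)$. This Dolbeault complex computes the hypercohomology
of~$\mathscr{L}$.

The stalk of $\mathscr{L}$ at $\mu\notin\sigma(X)$ is exact. To see this, apply
Lemma~\ref{perturb} to the module of power series
$\sum a_\alpha(\lambda-\mu)^\alpha$ with the norm
$\sum|a_\alpha|\eps^{|\alpha|}$, where $\eps$ is small. As in Step~3 above, it
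follows that restriction from $\Delta$ to $V$ is a quasi-isomorphism on every
quotient of the filtration. Thus the cone of the restriction has a decreasing
filtration with exact quotients, and it is complete with respect to this
filtration. A cycle in the cone can therefore be written as a boundary degree by
degree. Hence the cone is exact.
\end{proof}

\begin{co}
Let $\fg$ be a complex solvable Lie algebra such that
$[\fg,[\fg,\fg]]=[\fg,\fg]$, for example, a Borel subalgebra of a reductive Lie
algebra. Then the conclusion of Theorem~\ref{solcalc} holds for every Banach
$\fg$-module.
\end{co}
\begin{proof}
The hypothesis means that $0\notin W$. Let $l_j=1$, and take $i\le k$ with
$\omega_j(e_i)\ne0$. Then $T_j^n$ lies in the generalized eigenspace of the
bounded operator $\ad T_i$ for the eigenvalue $n\omega_j(e_i)$. Hence $T_j^n=0$
for large~$n$. Since $\fg$ is solvable, all prime ideals of $U(\fg)$ are
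completely prime \cite[Theorem~3.7.2]{Di}. So every prime ideal containing
$\Ker\pi$ contains these elements $e_j$, and therefore contains $\fn$, which
they generate. The intersection of such ideals is nil modulo $\Ker\pi$. Thus
$\fn$ acts by nilpotent operators.
\end{proof}

\end{document}
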